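\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\title{Tails of Markov-modulated generalized\\ Ornstein--Uhlenbeck processes by regeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alsmeyer and Behme recently studied the Pareto tails of stationary solutions to $\dd V_t=V_{t-}\dd U_t+\dd L_t$ when $(U,L)$ is modulated by a finite Markov chain. We give a short proof of their theorem and of its discrete-time counterpart. Cutting the path at the returns to one state produces i.i.d.\ coefficients, and their moments are controlled by deleting one column of a Perron--Frobenius matrix. The only renewal theory used is the classical key renewal theorem. As printed, both theorems need a correction. In continuous time, two of the moment assumptions must be replaced by one condition on the jumps of $L$, which we show to be necessary and sufficient.
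\end{abstract}

\section{Introduction}

Consider the Langevin-type equation
\begin{equation}\label{SDE}
\dd V_t=V_{t-}\,\dd U_t+\dd L_t,\qquad t\ge0.
\end{equation}
If $(U,L)$ is a L\'evy process with $\Delta U>-1$, the solution is a generalized Ornstein--Uhlenbeck process, a standard model for volatility and for insurance risk with investment. At equidistant times it follows a recursion $R_n=A_nR_{n-1}+B_n$ with i.i.d.\ coefficients. The theorem of Kesten \cite{Kes} and Goldie \cite{Gol} therefore yields Pareto tails for its stationary law, see \cite{LM,Beh}.

Under regime switching, $(U,L)$ is the additive part of a Markov-additive process (MAP), and the coefficients become Markov-dependent. Tails of such recursions were found by de Saporta \cite{Sap} when $(A_n)$ is a finite chain, by Roitershtein \cite{Roi} for bounded coefficients, and by Collamore \cite{Col} under moment conditions beyond the critical order. Switching diffusions are treated in \cite{SY,LPM}. Alsmeyer and Behme \cite{AB}, extending \cite{ABB}, consider a general finite environment in both discrete and continuous time. Their proof uses time reversal, a change of measure for the chain, geometric sampling, the Markov renewal theorem, an induction on Burkholder's inequality, and earlier results on integrals with respect to MAPs.

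None of these tools is needed here. Our proof rests on two observations.
\begin{enumerate}
\item Forbidding a return to the state $i$ amounts to deleting the $i$th column of the matrix of $\kappa$th moments, which pushes its spectral radius below one. Long cycles therefore contribute exponentially little, and the hypotheses of the i.i.d.\ theorem follow by summing a geometric series (Lemma~\ref{cycle}).
\item Sampling \eqref{SDE} with independent, uniformly distributed steps preserves the stationary law, the nonlattice property and nondegeneracy (Section~\ref{sec:cont}).
\end{enumerate}
The i.i.d.\ theorem is itself proved in Section~\ref{sec:iid}, so that no tail theorem is taken for granted.

The main theorem of \cite{AB} cannot be proved literally as printed: it fails for some processes whose two driving components jump together (Example~\ref{ex}). We prove it under a condition that is also necessary for its conclusion, and hence in every case in which it is true. The discrete-time theorem needs smaller amendments, listed in Remark~\ref{rem:disc}.

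Most of the individual ideas are known. Reduction to Goldie's theorem over regeneration cycles is the method of Collamore \cite{Col}, who remarks that finite chains should allow much simpler proofs. It is also used in \cite{LPM}, and in \cite{AB} for the positivity of the constants. A strict spectral bound for the kernel killed at regeneration appears in \cite{Roi}, as does the device of adding a sign to the state. Sampling at a uniform time was used by Paulsen \cite{Pau}, and our treatment of large jumps is modeled on \cite[Thm.~25.3]{Sato}. Our contribution is a short route through these ideas that works under minimal moment assumptions, together with the corrected statements.

\section{Main results}

\emph{Setup.} Let $(J,(\zeta,\eta))$ be a bivariate MAP. The chain $J$ is irreducible on a finite set $\cS$, $|\cS|\ge2$, with rates $q_{ij}$, total rates $q_i=-q_{ii}$ and stationary law $\pi$. While $J=i$, the pair $(\zeta,\eta)$ moves as a L\'evy process $(\zeta^{(i)},\eta^{(i)})$. A switch from $i$ to $j$ adds an independent jump $(Z^{ij}_\zeta,Z^{ij}_\eta)$. We write $\Prob_i=\Prob[\,\cdot\,|J_0=i]$, $\Prob=\sum_i\pi_i\Prob_i$, and $\Lambda_X$ for the L\'evy measure of $X$. Throughout, $\gamma$ denotes a positive finite constant whose value may change.

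The Markov-modulated generalized Ornstein--Uhlenbeck process is
\[
V_t=\Phi_t(V_0),\qquad \Phi_t(x):=\e^{-\zeta_t}\Big(x+\int_{(0,t]}\e^{\zeta_{s-}}\,\dd\eta_s\Big),
\]
where $V_0$ is conditionally independent of the MAP given $J_0$. By \cite{BS}, it is the unique solution of \eqref{SDE} for a MAP $(J,(U,L))$ with jumps
\begin{equation}\label{jumps}
\Delta U=\e^{-\Delta\zeta}-1,\qquad \Delta L=\e^{-\Delta\zeta}\Delta\eta .
\end{equation}
The model is \emph{degenerate} if $t\mapsto c_{J_t}$ solves \eqref{SDE} for some constants $c_j$, that is, if
\begin{equation}\label{deg}
L_t=c_{J_t}-c_{J_0}-\int_{(0,t]}c_{J_{s-}}\,\dd U_s\quad\text{for all }t\ge0,\text{ a.s.}
\end{equation}
With $T$ the time of the first switch, put $\Upsilon_{ij}(\theta):=\E_i[\e^{-\theta\zeta_T};J_T=j]$.

\begin{Theorem}\label{thm:cont}
Assume the following.
\begin{itemize}
\item[\textup{(A0)}] There are no $d>0$ and reals $a_j$ such that, a.s., $\zeta_t+a_{J_t}-a_{J_0}\in d\Z$ for all $t\ge0$.
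\item[\textup{(A1)}] For some $\kappa>0$, the matrix $\Upsilon(\kappa)$ is finite and irreducible with spectral radius $1$.
\item[\textup{(A2)}] Each $\Upsilon_{ij}$ has a finite left derivative at $\kappa$.
\end{itemize}
Consider also the condition
\begin{itemize}
\item[\textup{(L)}] $\int_{|y|>1}|y|^\kappa\,\Lambda_{L^{(i)}}(\dd y)<\infty$ for all $i$, and $\E|Z_L^{ij}|^\kappa<\infty$ whenever $q_{ij}>0$.
\end{itemize}
\textup{(a)} If \textup{(L)} holds, then $(J,V)$ has a unique stationary law. Under this law the limits
\[
C_i^+=\lim_{x\to\infty}x^\kappa\,\Prob_i[V_0>x],\qquad C_i^-=\lim_{x\to\infty}x^\kappa\,\Prob_i[V_0<-x]
\]
exist and are finite. Unless the model is degenerate, $C_i^++C_i^->0$ for all $i\in\cS$.

\smallskip\noindent
\textup{(b)} If $V$ has a stationary version with $\Prob[|V_0|>x]=O(x^{-\kappa})$, then \textup{(L)} holds.
\end{Theorem}

Part (a) is proved in Section~\ref{sec:cont}. Part (b) only serves to show that (L) costs nothing, and is proved in the Appendix.

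\begin{Rem}
We compare with \cite[Thm.~2.1]{AB}, which also assumes (A1) and (A2). Its nonlattice assumption implies (A0). Indeed, if (A0) fails, then each $\zeta^{(i)}$ stays in $d\Z$, so it has finite variation, no drift and lattice jumps, and each $Z^{ij}_\zeta$ is carried by $a_i-a_j+d\Z$. The relation displayed there for degeneracy has the opposite sign in front of $c_{J_t}-c_{J_0}$, but the case meant to be excluded is $V_t=c_{J_t}$, which is \eqref{deg}.

In place of (L), Alsmeyer and Behme assume, with $p=\kappa\vee1$ and some $\varepsilon>0$,
\begin{itemize}
\item[(A3)] $\E|\eta_1|^p<\infty$;
\item[(A4)] $\E\e^{-(p+\varepsilon)Z^{ij}_\zeta}<\infty$ if $q_{ij}>0$, and $\int_0^\infty\E\big[\sup_{s\le t}\e^{(p+\varepsilon)|\zeta^{(j)}_s|}\big]\e^{-q_jt}\,\dd t<\infty$ for all $j$.
\end{itemize}
By \eqref{jumps}, (A1) and (A3) imply (L) if $\zeta$ and $\eta$ jump together only at switches and $Z^{ij}_\zeta,Z^{ij}_\eta$ are independent. Then (A4) is superfluous. In general, however, (A3) and (A4) do not suffice.
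\end{Rem}

\begin{Example}\label{ex}
Take two states, $q_{12}=q_{21}=1$, $\zeta^{(i)}_t=t/2$ and $\eta^{(i)}=0$. Let each switch add the jump $(-\log Y,Y)$, where $\Prob[Y>x]=(2x)^{-3/2}$ for $x\ge1/2$. Then $\E Y=3/2$ and $\Upsilon_{12}(1)=\Upsilon_{21}(1)=1$. All assumptions of \cite[Thm.~2.1]{AB} hold with $\kappa=1$ and $\varepsilon=1/4$. But $\Delta L=Y^2$, and if exactly one switch occurs in $[0,1]$, then $V_1\ge\e^{-1/2}Y(V_0+Y)$. Whatever the law of $V_0$, it follows that $\Prob[V_1>x]\ge\gamma x^{-3/4}$ for large $x$. So no stationary version has a tail of order $x^{-1}$.
\end{Example}

\section{A tail theorem in finite Markovian environment}

\emph{Setup.} Let $(\xi_n,A_n,B_n)_{n\in\Z}$ be a stationary sequence in $\cS\times\R^2$, with $\cS$ finite, such that the conditional law of $(\xi_n,A_n,B_n)$ given the past depends only on $\xi_{n-1}$. The Markov chain $(\xi_n)$ is assumed irreducible, with transition matrix $P$ and stationary law $\pi$. Now $\Prob_i=\Prob[\,\cdot\,|\xi_0=i]$. We study the recursion $R_n=A_nR_{n-1}+B_n$, and call it \emph{degenerate} if $A_1c_{\xi_0}+B_1=c_{\xi_1}$ a.s.\ for some constants $c_j$. Put $\sP(\theta)_{ij}:=\E_i[|A_1|^\theta;\xi_1=j]$.

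\begin{Theorem}\label{thm:disc}
Assume the following.
\begin{itemize}
\item[\textup{(B1)}] For some $\kappa>0$, the matrix $\sP(\kappa)$ is finite and irreducible with spectral radius $1$.
\item[\textup{(B2)}] $\E|A_1|^\kappa\log^+|A_1|<\infty$ and $\E|B_1|^\kappa<\infty$.
\item[\textup{(B3)}] $\Prob\big[\log|A_1|-a_{\xi_1}+a_{\xi_0}\in d\Z\,\big|\,A_1\ne0\big]<1$ for all $d>0$ and all reals $a_j$.
\end{itemize}
Then $\E\log|A_1|<0$, and $(\xi_n,R_n)$ has a unique stationary law, realized by
\begin{equation}\label{series}
R_n=\sum_{k\ge0}A_n\cdots A_{n-k+1}B_{n-k},\qquad n\in\Z.
\end{equation}
The limits $\ell_i^\pm:=\lim_{x\to\infty}x^\kappa\,\Prob_i[\pm R_0>x]$ exist and are finite. Unless the recursion is degenerate, $\ell_i^++\ell_i^->0$ for all $i$.

Let $u$ and $v$ be positive left and right eigenvectors of $\sP(\kappa)$, let $\sP'(\kappa)$ be the left derivative, and put $\mu:=u\sP'(\kappa)v$. Then $0<\mu<\infty$, and the constants
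\begin{equation}\label{const}
C_i^\pm:=\frac{u_i}{\pi_i\,\kappa\mu}\,\E\Big[v_{\xi_1}\Big((R_1^\pm)^\kappa-((A_1R_0)^\pm)^\kappa\Big)\Big]
\end{equation}
determine the limits as follows.
\begin{itemize}
\item[\textup{(a)}] If $A_1\ge0$ a.s., then $\ell_i^\pm=C_i^\pm$.
\item[\textup{(b)}] If there are no signs $s_j\in\{\pm1\}$ with $s_{\xi_0}s_{\xi_1}A_1\ge0$ a.s., then $\ell_i^+=\ell_i^-=(C_i^++C_i^-)/2$.
\item[\textup{(c)}] If such signs exist, then \textup{(a)} applies to $s_{\xi_n}R_n$, whose coefficients are $(|A_n|,s_{\xi_n}B_n)$.
\end{itemize}
\end{Theorem}

\begin{Rem}\label{rem:disc}
This is \cite[Thm.~3.1]{AB} with the following amendments. In both examples, the $A_n'$ are i.i.d.\ lognormal and independent of the i.i.d.\ uniform variables $\xi_n$.

(i) Irreducibility of $\sP(\kappa)$ is stated there to be automatic, but it has to be assumed. Take $\cS=\{1,2\}$, $A_n=A_n'\mathbf 1_{\{\xi_n=1\}}$, $\E(A_1')^\kappa=2$ and $B_n=1$. Then $R_0=1$ under $\Prob_2$.

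(ii) Equality of the two limits is asserted there whenever $\Prob[A_1<0]>0$. Case (c) has to be excluded, as in \cite{Sap,Roi}. Take $\cS=\{\pm1\}$, $A_n=\xi_{n-1}\xi_nA_n'$, $\E(A_1')^\kappa=1$ and $B_n=\xi_n$. Then $\xi_0R_0>0$.

(iii) The degeneracy condition there has $\xi_0$ and $\xi_1$ interchanged, and the constants are proportional to $1/v_i$ where \eqref{const} has $u_i/\pi_i$. The further assumption $\Prob[B_1=0]<1$ is not needed.
\end{Rem}

\section{Prerequisites: the i.i.d.\ case}\label{sec:iid}

This section is classical. Lemma~\ref{implicit} is Goldie's argument \cite{Gol}, and the comparison with $\sup_n\Pi_n$ that gives positivity is in the spirit of \cite{Gol,BD}. We use the key renewal theorem in the following form \cite[Sect.~XI.9]{Fel}. If a law $F$ on $\R$ has mean $m\in(0,\infty)$ and is not carried by any $d\Z$, and if $g$ is continuous with $\sum_{k\in\Z}\sup_{[k,k+1]}|g|<\infty$, then $\sum_{n\ge0}g*F^{*n}(t)\to m^{-1}\int g$ as $t\to\infty$.

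Let $A\ge0$ satisfy
\begin{equation}\label{KG}
\E A^\kappa=1,\qquad \E A^\kappa\log^+A<\infty,\qquad \Prob[\log A\in d\Z\,|\,A>0]<1\ \text{ for all }d>0.
\end{equation}
As $A$ is not constant, Jensen's inequality gives $m:=\E A^\kappa\log A>0$ and $\E A^\theta<1$ for $0<\theta<\kappa$. In this section, $\Pi_n=A_1\cdots A_n$ is a product of independent copies of $A$. It tends to $0$ in probability.

\begin{Lemma}\label{implicit}
Let $X,Y\ge0$ have the same law, with $X$ independent of $A$. If $D:=Y^\kappa-(AX)^\kappa$ is integrable, then $x^\kappa\,\Prob[X>x]\to\E D/(\kappa m)$ as $x\to\infty$.
\end{Lemma}

\begin{proof}
The law $F(\dd y):=\e^{\kappa y}\,\Prob[\log A\in\dd y]$ on $\R$ has mean $m$. Put
\[
f(t):=\e^{\kappa t}\,\Prob[X>\e^t],\qquad g(t):=\e^{\kappa t}\big(\Prob[Y>\e^t]-\Prob[AX>\e^t]\big).
\]
Then $f=g+f*F$. By Fubini's theorem, $\int|g|\le\E|D|/\kappa$ and $\int g=\E D/\kappa$.

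Fix $\delta>0$, and let $\bar f(t)$ and $\bar g(t)$ be the averages over $[t,t+\delta]$. Then $\bar f=\bar g+\bar f*F$. With $\Pi_n$ independent of $X$, we have $\bar f*F^{*n}(t)\le\e^{\kappa(t+\delta)}\Prob[\Pi_nX>\e^t]\to0$ as $n\to\infty$. Hence $\bar f=\sum_{n\ge0}\bar g*F^{*n}$. Since $g$ is integrable, the key renewal theorem applies to $\bar g$ and gives $\bar f(t)\to\E D/(\kappa m)$. Finally, $\e^{-\kappa\delta}\bar f(t)\le f(t)\le\e^{\kappa\delta}\bar f(t-\delta)$, and $\delta$ is arbitrary.
\end{proof}

For any reals $A,B,R$, subadditivity (if $\kappa\le1$) or the mean value theorem (if $\kappa>1$) gives
\begin{equation}\label{diff}
\big|((AR+B)^\pm)^\kappa-((AR)^\pm)^\kappa\big|\le\gamma|B|^\kappa+\gamma\mathbf 1_{\{\kappa>1\}}|B|\,|A|^{\kappa-1}|R|^{\kappa-1}.
\end{equation}
By H\"older's inequality, the right side is integrable if $R$ is independent of $(A,B)$, if $A,B\in L^\kappa$, and if $R\in L^\theta$ for all $\theta<\kappa$.

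\begin{Prop}[Kesten, Goldie]\label{prop:KG}
Assume \eqref{KG} and $\E|B|^\kappa<\infty$. Let $R$ be independent of $(A,B)$ and have the same law as $AR+B$. Then the limits of $x^\kappa\,\Prob[\pm R>x]$ exist and are finite. Their sum is positive unless $R$ is a.s.\ constant.
\end{Prop}

\begin{proof}
Let $(A_k,B_k)$ be independent copies of $(A,B)$. For $\theta<\kappa$, the moments $\E|\Pi_{k-1}B_k|^\theta$ decay geometrically, so $R':=\sum_{k\ge1}\Pi_{k-1}B_k$ converges a.s.\ and in $L^\theta$. Iterating the fixed-point equation shows that $R'$ has the law of $R$. By \eqref{diff}, Lemma~\ref{implicit} applies to $X=R^\pm$ and $Y=(AR+B)^\pm$, so the limits exist.

Now let $M:=\sup_{n\ge0}\Pi_n$, where $\Pi_0=1$. Then $1\le\E M^\theta\le\sum_n(\E A^\theta)^n<\infty$, and $M=\max(1,A_1M')$ with a copy $M'$ of $M$ independent of $A_1$. Lemma~\ref{implicit} applies with $D=(1-(A_1M')^\kappa)^+$. Here $\E D>0$, for otherwise $M=A_1M'$ and $\E M^\theta=\E A^\theta\,\E M^\theta$. Thus $x^\kappa\,\Prob[M>x]$ has a positive limit.

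If $R$ is not constant, its support contains two points, so there is $\delta>0$ with $\Prob[|R+y|>\delta]\ge\delta$ for all $y\in\R$. For each $n$ we have $R'=\sum_{k\le n}\Pi_{k-1}B_k+\Pi_nR^{(n)}$, where $R^{(n)}$ is a copy of $R$ independent of the first $n$ pairs. Conditioning on these pairs at the first $n$ with $\Pi_n>x$ gives $\Prob[|R|>\delta x]\ge\delta\,\Prob[M>x]$.
\end{proof}

\section{Subsampling at return times}

We use three facts from Perron--Frobenius theory \cite[Ch.~1]{Sen} about an irreducible nonnegative matrix. Its spectral radius is a simple eigenvalue with positive left and right eigenvectors. No other eigenvalue has a positive eigenvector. Replacing a positive entry by zero strictly lowers the spectral radius.

In the setting of Theorem~\ref{thm:disc}, fix $i\in\cS$ and let $\tau:=\min\{n\ge1:\xi_n=i\}$. Then $R_\tau=A^*R_0+B^*$, where
\[
A^*:=A_1\cdots A_\tau,\qquad B^*:=\sum_{k=1}^\tau B_kA_{k+1}\cdots A_\tau.
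\]

\begin{Lemma}\label{cycle}
Assume \textup{(B1)--(B3)} and $A_1\ge0$. Under $\Prob_i$, the variable $A^*$ satisfies \eqref{KG}, and $B^*$ has a finite moment of order $\kappa$.
\end{Lemma}

\begin{proof}
Let $\sT_0$ and $\sT_\kappa$ be the matrices $P$ and $\sP(\kappa)$ with their $i$th columns set to zero. Both have spectral radius below $1$. So the entries of $\sT_0^n$ and $\sT_\kappa^n$ are at most $\gamma r^n$ for some $r\in(0,1)$.

\emph{The Cram\'er condition.} With $e_i$ the $i$th unit vector, $v=\sP(\kappa)v=\sT_\kappa v+v_i\sP(\kappa)e_i$. Hence $v=v_i\sum_{n\ge1}\sT_\kappa^{n-1}\sP(\kappa)e_i$, and the $i$th coordinate of this identity reads
\[
1=\sum_{n\ge1}\big(\sT_\kappa^{n-1}\sP(\kappa)\big)_{ii}=\sum_{n\ge1}\E_i\big[(A_1\cdots A_n)^\kappa;\tau=n\big]=\E_i(A^*)^\kappa.
\]

\emph{Moments.} Put $G_{jl}:=\E_j[|B_1|^\kappa;\xi_1=l]$, which is finite by (B2). On $\{\tau=n\}$, the first $n-1$ steps avoid $i$. Therefore, for $1\le k<n$,
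\[
\E_i\big[|B_kA_{k+1}\cdots A_n|^\kappa;\tau=n\big]\le\big(\sT_0^{k-1}\,G\,\sT_\kappa^{n-k-1}\,\sP(\kappa)\big)_{ii}\le\gamma r^n.
\]
For $k=n$, the bound is $(\sT_0^{n-1}G)_{ii}\le\gamma r^n$. Replacing $\sT_0$ by $\sT_\kappa$ and $G_{jl}$ by $\E_j[A_1^\kappa\log^+A_1;\xi_1=l]$ gives, in the same way,
\[
\E_i\big[(A_1\cdots A_n)^\kappa\log^+A_k;\tau=n\big]\le\gamma r^n,\qquad 1\le k\le n.
\]
Since $|B^*|^\kappa\le\tau^\kappa\sum_{k\le\tau}|B_kA_{k+1}\cdots A_\tau|^\kappa$ and $\log^+A^*\le\sum_{k\le\tau}\log^+A_k$, we conclude that
\[
\E_i|B^*|^\kappa+\E_i(A^*)^\kappa\log^+A^*\le\gamma\sum_{n\ge1}n^{\kappa+1}r^n<\infty.
\]

\emph{Lattice type.} Suppose that $\log A^*\in d\Z$ a.s.\ on $\{A^*>0\}$. Consider paths in the graph of $\sP(\kappa)$ in which each step $j\to l$ is labeled by a support point of $\Prob_j[\log A_1\in\cdot\,,A_1>0,\xi_1=l]$. The label sum of a first-return path at $i$ is a support point of $\log A^*$. So every path from $i$ to $i$ has its label sum in $d\Z$. For each $j$, fix a path from $i$ to $j$, with sum $a_j$, and a path from $j$ to $i$, with sum $b_j$. For any step $j\to l$ with label $y$, both $a_j+y+b_l$ and $a_l+b_l$ lie in $d\Z$. Thus $y-a_l+a_j\in d\Z$, contrary to (B3).
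\end{proof}

\section{Proof of Theorem~\ref{thm:disc}}

\emph{The stationary solution.} The variable $W:=|A_1|^\kappa v_{\xi_1}/v_{\xi_0}$ has mean $1$ under every $\Prob_j$, and it is not a.s.\ equal to $1$, by (B3). Using stationarity, $u\sP(\kappa)=u$ and Jensen's inequality, we get
\[
\kappa\,\E\log|A_1|=\E\log W<0,\qquad \kappa\mu=\sum_ju_jv_j\,\E_j[W\log W]>0.
\]
Also $\mu<\infty$, by (B2). The rest is Brandt's argument \cite{Bra}. By the ergodic theorem, $|A_0\cdots A_{-k+1}|$ decays exponentially, while $\log^+|B_{-k}|=o(k)$. So \eqref{series} converges a.s.\ and defines a stationary solution. The difference of any two solutions is multiplied by $A_1\cdots A_n\to0$, which gives uniqueness. Note that $R_0$ is independent of $(\xi_n,A_n,B_n)_{n\ge1}$ under each $\Prob_j$.

\smallskip
\emph{Nondegeneracy.} Suppose that $R_0$ is constant under $\Prob_l$, and let $\sP(\kappa)_{jl}>0$. Then $A_1R_0+B_1$ is $\Prob_j$-a.s.\ constant on $\{\xi_1=l,A_1\ne0\}$, an event of positive probability. By independence, $R_0$ is constant under $\Prob_j$. Irreducibility now gives $R_n=c_{\xi_n}$ for some constants $c_j$, so the recursion is degenerate. It therefore suffices to prove $\ell_i^++\ell_i^->0$ when $R_0$ is not constant under $\Prob_i$.

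\medskip
\textsc{Case 1}: $A_1\ge0$. Split according to the last visit to $i$ before time $0$, and use stationarity. For bounded measurable $f$,
\[
\pi_i\,\E_if(R_0)=\sum_{n\ge1}\E\big[f(R_0);\,\xi_{-n}=\xi_0=i,\ \xi_k\ne i\text{ for }{-n}<k<0\big]=\pi_i\sum_{n\ge1}\E_i[f(R_n);\tau=n].
\]
So $R_\tau=A^*R_0+B^*$ has the law of $R_0$ under $\Prob_i$. By Lemma~\ref{cycle} and Proposition~\ref{prop:KG}, the limits $\ell_i^\pm$ exist and are finite, and their sum is positive if $R_0$ is not constant under $\Prob_i$.

It remains to identify the limits. Put $D_\theta:=(R_1^+)^\theta-(A_1R_0^+)^\theta$. For $\theta<\kappa$, let $\sm(\theta)$ be the row vector with entries $\E[(R_0^+)^\theta;\xi_0=j]$. Stationarity and $v=\sP(\kappa)v$ give
\begin{equation}\label{mellin}
\big(\sm(\theta)-\sm(\theta)\sP(\theta)\big)_j=\E[D_\theta;\xi_1=j],\qquad \sm(\theta)\big(\sP(\kappa)-\sP(\theta)\big)v=\E[v_{\xi_1}D_\theta].
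\end{equation}
Let $\theta\uparrow\kappa$. Integrating the tail shows that $(\kappa-\theta)\sm_j(\theta)\to\kappa\pi_j\ell_j^+$. Also $D_\theta\to D_\kappa$ in $L^1$, because $|D_\theta|\le1+|D_\kappa|$ and $D_\kappa$ is integrable by \eqref{diff}. The first identity in \eqref{mellin}, multiplied by $\kappa-\theta$, thus shows that $(\pi_j\ell_j^+)_j$ is a left fixed vector of $\sP(\kappa)$. Hence it equals $Ku$ for some $K\ge0$. The second identity then yields $\kappa K\mu=\E[v_{\xi_1}D_\kappa]$, that is, $\ell_i^+=C_i^+$. Replacing $B_n$ by $-B_n$ gives $\ell_i^-=C_i^-$. This proves (a), and (c) follows at once.

\medskip
\textsc{Case 2}: no signs $s_j$ as in (c) exist. Let $\sigma_0$ be an independent fair sign. Define $\sigma_n$ for $n\in\Z$ by $\sigma_n=-\sigma_{n-1}$ if $A_n<0$, and $\sigma_n=\sigma_{n-1}$ otherwise. Each $\sigma_n$ is a fair sign independent of the original sequence, and
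\[
\sigma_nR_n=|A_n|\,\sigma_{n-1}R_{n-1}+\sigma_nB_n.
\]
We check that Case 1 applies to this recursion, with driving chain $(\xi_n,\sigma_n)$. Condition (B2) is clear. The new matrix $\sP(\kappa)$ has the positive fixed vectors $(j,s)\mapsto u_j$ and $(j,s)\mapsto v_j$, and its graph is invariant under flipping all signs.

From $(i,+)$, every $j$ can be reached with at least one sign. If that sign $s_j$ were unique for each $j$, we would have $s_{\xi_0}s_{\xi_1}A_1\ge0$ a.s. So some $j$ is reached with both signs. Continuing back to $i$ shows that $(i,+)$ leads to $(i,-)$, and by symmetry the two states communicate. Every state leads to one of them and is reached from one of them. This proves (B1).

If (B3) failed with numbers $a_{(j,s)}$, it would also fail with $a_{(j,-s)}$. Averaging the two relations would contradict the original (B3), with $d/2$ and $a_j=(a_{(j,+)}+a_{(j,-)})/2$.

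Given $(\xi_0,\sigma_0)=(i,\pm)$, the variable $\sigma_0R_0$ has the law of $\pm R_0$ under $\Prob_i$. So Case 1 shows that the $\ell_i^\pm$ exist and have the required positivity, and the $C_i^\pm$ are well defined by \eqref{diff}. For the new recursion, $\pi_i$ is halved and $\mu$ is doubled in \eqref{const}. Since $|A_1|\sigma_0R_0=\sigma_1A_1R_0$ and $\sigma_1$ is an independent fair sign, the expectation in \eqref{const} becomes $\frac12\E[v_{\xi_1}(|R_1|^\kappa-|A_1R_0|^\kappa)]$. Hence $\ell_i^+=\ell_i^-=(C_i^++C_i^-)/2$. \qed

\section{Proof of Theorem~\ref{thm:cont}(a)}\label{sec:cont}

Let $h_1,h_2,\dots$ be independent, uniform on $(0,1)$ and independent of the MAP, and put $t_n=h_1+\dots+h_n$. Then $(\xi_n,R_n):=(J_{t_n},V_{t_n})$ obeys a Markov-modulated recursion with
\[
A_1x+B_1=\Phi_{h_1}(x),\qquad A_1=\e^{-\zeta_{h_1}}>0.
\]
The chain $(\xi_n)$ has a positive transition matrix and stationary law $\pi$, so the coefficients extend to a two-sided stationary sequence. We verify the assumptions of Theorem~\ref{thm:disc}.

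\medskip
\emph{Condition \textup{(B1)}.} Put $\psi_i(\theta):=\log\E\e^{-\theta\zeta^{(i)}_1}$. As $T$ is exponential with rate $q_i$ under $\Prob_i$, we have for $q_{ij}>0$
\begin{equation}\label{ups}
\Upsilon_{ij}(\theta)=q_{ij}\,\E\e^{-\theta Z^{ij}_\zeta}\cdot\int_0^\infty\e^{-(q_i-\psi_i(\theta))t}\,\dd t.
\end{equation}
By (A1), $\beta_i:=q_i-\psi_i(\kappa)$ is positive. Let $H:=\operatorname{diag}(\beta_i)\,(\Upsilon(\kappa)-I)$. Its entries are $H_{ii}=\psi_i(\kappa)-q_i$ and $H_{ij}=q_{ij}\E\e^{-\kappa Z_\zeta^{ij}}$ for $j\ne i$. So $H$ is the matrix exponent of the MAP, which means that $\E_i[\e^{-\kappa\zeta_t};J_t=j]=(\e^{tH})_{ij}$, see \cite[Prop.~XI.2.2]{Asm}. If $v>0$ satisfies $\Upsilon(\kappa)v=v$, then $Hv=0$. The positive matrix $\sP(\kappa)=\int_0^1\e^{tH}\dd t$ therefore fixes $v$, and (B1) holds.

\medskip
\emph{Condition \textup{(B2)}.} The two factors in \eqref{ups} are positive and convex in $\theta$, so (A2) forces both to have finite left derivatives at $\kappa$. For the second factor this is a statement about $\psi_i$. By the L\'evy--Khintchine formula, we obtain
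\begin{equation}\label{xlogx}
\E\big[\e^{-\kappa Z_\zeta^{ij}}(Z_\zeta^{ij})^-\big]<\infty\ \text{ if }q_{ij}>0,\qquad \int_{y<-1}|y|\,\e^{-\kappa y}\,\Lambda_{\zeta^{(i)}}(\dd y)<\infty.
\end{equation}

Call a jump \emph{large} if it is a switch or if $|\Delta U|\vee|\Delta L|>1$. Large jumps occur at a finite rate in each state. After adding dummy jumps of size zero, we may assume that their times form a Poisson process. Condition on these times and on the states visited. If there are $N_t$ large jumps up to time $t\le1$, then $\Phi_t$ is a composition of $2N_t+1$ independent affine maps of two kinds:
\begin{itemize}
\item the maps $x\mapsto\e^{-\Delta\zeta}x+\Delta L$ at the large jumps, each having one of finitely many laws;
\item the flows of \eqref{SDE} over intervals of length at most $1$, each driven by one of finitely many L\'evy processes with bounded jumps.
\end{itemize}
For such a flow and even $p$, the generator maps $x^p$ to a polynomial of degree at most $p$. It\^o's formula, localization and Gronwall's lemma give $\E X_t^p\le(1+X_0^p)\e^{\gamma t}$ for a solution $X$ with constant $X_0$. Taking $X_0=0$ and $X_0=1$ shows that the intercept and slope of these flows have uniformly bounded moments of every order.

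For an affine map $x\mapsto ax+b$, consider the two weights
\[
w_1=|a|^\kappa(1+\log^+|a|),\qquad w_2=(1+|a|+|b|)^\kappa.
\]
Both are submultiplicative under composition. Each of the $2N_t+1$ factors has expected weight at most some $\gamma\ge1$. At the large jumps, this follows from \eqref{xlogx} for $w_1$, and from \eqref{xlogx} and (L) for $w_2$. Hence
\[
\sup_{t\le1}\E\,w_k(\Phi_t)\le\E\gamma^{2N_1+1}<\infty,\qquad k=1,2,
\]
which gives (B2).

\medskip
\emph{Condition \textup{(B3)} and nondegeneracy.} If (B3) fails, then $\zeta_t+a_{J_t}-a_{J_0}\in d\Z$ a.s.\ for Lebesgue-almost every $t\in(0,1)$. By right-continuity this holds a.s.\ for all $t<1$ simultaneously, and by the Markov-additive property for all $t\ge0$. This contradicts (A0). In the same way, $\Phi_{h_1}(c_{J_0})=c_{J_{h_1}}$ a.s.\ implies $\Phi_t(c_{J_0})=c_{J_t}$ for all $t$. So the recursion is degenerate only if the model is.

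\medskip
\emph{Conclusion.} Let $(\mathcal P_t)$ be the semigroup of $(J,V)$. The sampled chain has kernel $\mathcal K=\int_0^1\mathcal P_t\,\dd t$. By Theorem~\ref{thm:disc}, $\mathcal K$ has a unique invariant law $\nu$, and $\nu$ has the asserted tails. Since $\mathcal P_s$ commutes with $\mathcal K$, the law $\nu\mathcal P_s$ is also $\mathcal K$-invariant, and so equals $\nu$. Conversely, every stationary law of $(J,V)$ is $\mathcal K$-invariant. \qed

\begin{Rem}
If $\tilde u$ is a positive left eigenvector of $\Upsilon(\kappa)$, then $(\tilde u_i/\beta_i)_i$ is a left null vector of $H$. Thus \eqref{const} gives $C_i^\pm=K^\pm\tilde u_i/(\pi_i\beta_i)$, with $K^\pm$ independent of $i$. This replaces the formula in \cite[Rem.~2.2]{AB}.
\end{Rem}

\section*{Appendix. Necessity of condition (L)}

We prove Theorem~\ref{thm:cont}(b). For the i.i.d.\ case with regularly varying $B$, compare \cite{DK}.

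We may assume that the pair $(J,V)$ is stationary. Indeed, the time averages of the laws of $(J_t,V_t)$ are tight, and $\mathcal P_t$ preserves bounded continuous functions. So any limit point is invariant, and it has the same second marginal.

Sample as in Section~\ref{sec:cont}. The proofs of (B1) and of $\E A_1^\kappa\log^+A_1<\infty$ did not use (L). Let $\kappa/2\le\theta<\kappa$. The tail bound gives $\E|R_0|^\theta=O(1/(\kappa-\theta))$. In particular $b(\theta):=\E|B_1|^\theta$ is finite, since $B_1=R_1-A_1R_0$. The second identity in \eqref{mellin} also holds with $|R_n|$ in place of $R_n^+$, and shows that
\[
\E\big[v_{\xi_1}(|R_1|^\theta-|A_1R_0|^\theta)\big]\le\gamma\quad\text{uniformly in }\theta.
\]
With $\alpha:=\min(1,\kappa/4)$, we have, uniformly in $\theta$,
\[
\big||x+y|^\theta-|x|^\theta-|y|^\theta\big|\le\gamma\big(|x|^{\theta-\alpha}|y|^\alpha+|x|^\alpha|y|^{\theta-\alpha}\big).
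\]
(By symmetry and homogeneity it suffices to check $x=1$, $|y|\le1$.) Take $x=A_1R_0$ and $y=B_1$. The moments of $R_0$ of order at most $\kappa-\alpha$ are bounded. So conditional independence and H\"older's inequality bound the mean of the right side by $\gamma\big(b(\theta)^{\alpha/\theta}+b(\theta)^{1-\alpha/\theta}\big)$. Altogether,
\[
b(\theta)\le\gamma\,(1+b(\theta))^{1-\alpha/\kappa}.
\]
Hence $b(\theta)$ is bounded, and $\E|B_1|^\kappa<\infty$ by Fatou's lemma.

Finally, condition on there being exactly one large jump before $h_1$, from a given state $i$ to a given state $j$ (possibly $j=i$). Then $B_1=a'(\e^{-\Delta\zeta}b''+\Delta L)+b'$, where $a'>0$ and $(a',b',b'')$ is independent of the jump. By Fubini's theorem, $\e^{-\Delta\zeta}b''+\Delta L$ has a finite $\kappa$th moment for some fixed value of $b''$. So does $\e^{-\Delta\zeta}$, by \eqref{xlogx}, and therefore so does $\Delta L$. This is (L). \qed

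\end{document}
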